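# Denotations are values: a short proof of completeness on qubits for Lambda-S₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz-Caro and Malherbe showed that their categorical model of the quantum lambda calculus Lambda-S₁ is complete on qubits. We prove this by one induction on typing derivations, which shows more: a closed term of any arrow-free type reduces to its own denotation. The proof needs no progress, subject reduction, strong normalization, coherence or soundness theorem. We also show that the published interpretation is undefined on some derivations, and that the same proof covers these after a repair.

## 1. Introduction

Let $\mathbb B=\mathbb U+\mathbb U$ be the type of bits and $\mathbb B^{\otimes n}=\sharp(\mathbb B\times\dots\times\mathbb B)$ the type of $n$ qubits. Write $M\sim N$ when $M$ and $N$ reduce to the same value distribution. The main theorem of Díaz-Caro and Malherbe is the following.

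> **Completeness on qubits** [1, Theorem 5.6]. If $[\![\vdash M:\mathbb B^{\otimes n}]\!]=[\![\vdash N:\mathbb B^{\otimes n}]\!]$, then $M\sim N$.

**The previous proof.** The only proof I know is the original one. It rests on these results of [1]:

- progress (Theorem 3.1);
- syntactic substitution and subject reduction (Lemma 3.2, Theorem 3.3);
- strong normalization, through the realizability model of [2] (Theorem 3.4, Corollary 3.5);
- independence of the denotation from the derivation (Lemma 4.19);
- semantic substitution and soundness, proved in an appendix of diagram chases (Lemma 5.1, Theorem 5.2);
- a classification of qubit values (Lemma 5.3).

**What is new.** We use none of these results and prove a stronger statement.

> **Theorem 1.** Let $A$ be a type containing no arrow. Let $\pi$ be a derivation of $\vdash M:A$, with denotation $[\![\pi]\!]:\{*\}\to[\![A]\!]$. Then
> $$M\to^*[\![\pi]\!](*).$$
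> Hence closed terms $M,N$ of type $A$ with equal denotations satisfy $M\sim N$.

Completeness on qubits is the case $A=\mathbb B^{\otimes n}$. Types inside $\pi$ are arbitrary, and the typing and reduction rules are those of [1].

Three observations make the proof short.

1. The structure maps of the model's adjunction are inclusions, so the six clauses for sequence, let and match become one formula.
2. Reduction substitutes only pure values, and $A$ and $\sharp A$ have the same pure values. Norms and orthogonality therefore play no role.
3. We construct a reduction that ends at the denotation, so no reduct ever has to be typed or interpreted.

The method is a logical relation, following Tait [4] and Plotkin [5]. Treating linear combinations as an effect follows Moggi [6] and Plotkin and Power [7]. The realizability predicate of [2] is a unary relative of our relation. An adequacy theorem for the different calculus Lambda-S appears in [3].

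**A caveat about the published statement.** Its hypothesis presupposes that both denotations exist as arrows of the model. Contrary to [1], this fails when an abstraction captures a quantum variable. Theorem 1 covers every derivation that has a denotation. Section 5 identifies these derivations and shows that completeness is false if all the others are given denotations in the same sets. It then repairs the definitions so that our proof covers all derivations.

Sections 2 and 3 recall the calculus and the model. Section 4 contains the proof.

## 2. The calculus

Pure values and pure terms are
$$v,w::=x\mid\lambda x.M\mid *\mid(v,w)\mid\mathsf{inl}\,v\mid\mathsf{inr}\,v,\qquad s,t::=v\mid E[t],$$
where the *frames* are
$$E::=s\,\square\ \mid\ \square;N\ \mid\ \mathsf{let}\,(x,y)=\square\ \mathsf{in}\ N\ \mid\ \mathsf{match}\ \square\ \{\mathsf{inl}\,x\mapsto N_1,\ \mathsf{inr}\,y\mapsto N_2\}.$$

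A *distribution* $M,N$ is a nonempty finite sum $\sum_i\alpha_it_i$ with $\alpha_i\in\mathbb C$. At top level, sums are taken modulo associativity, commutativity, the two distributive laws, $1M=M$ and $\alpha(\beta M)=(\alpha\beta)M$. Thus a distribution is a nonempty finite set of pure terms with coefficients. A summand with coefficient $0$ does not disappear. A *value distribution* $V,W$ has only values as summands.

Frames, injections and substitutions of pure values extend linearly to distributions. Pairing extends bilinearly.

The β-rules are
$$(\lambda x.M)\,v\to M[x:=v],\qquad *;N\to N,\qquad \mathsf{let}\,(x,y)=(v,w)\ \mathsf{in}\ N\to N[x:=v,y:=w],$$
together with the rules reducing a match on $\mathsf{inl}\,v$ to $N_1[x:=v]$ and a match on $\mathsf{inr}\,v$ to $N_2[y:=v]$. The remaining rules are
$$\frac{t\to M}{E[t]\to E[M]}\qquad\qquad\frac{t\to s}{t\,v\to s\,v}\qquad\qquad\frac{t\to M}{\alpha t+N\to\alpha M+N}.$$

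Value distributions do not reduce. In the middle rule, $s$ must be pure. We therefore write $\to_p^*$ for a reduction in which every term is pure. If $t\to_p^*s$, then $E[t]\to_p^*E[s]$ and $t\,v\to_p^*s\,v$.

## 3. Typing and interpretation

Types are $A::=\mathbb U\mid\sharp A\mid A\times A\mid A+A\mid A\to A$.

### The model

Objects are sets of value distributions. Arrows are definable functions: a *code* of $f:X\to Y$ is a closed abstraction $c$ with $c\,a\to^*f(a)$ for all $a\in X$. We then write $c\bullet a=f(a)$. The object $[X,Y]$ consists of codes of the arrows $X\to Y$. Our proof does not depend on which codes are chosen. Unlike [1], we allow empty objects, which can only add denotations.

The functor $S$ sends $X$ to its set of linear combinations, and is defined on arrows by
$$Sf\Big(\sum_i\alpha_ia_i\Big)=\sum_i\alpha_if(a_i).$$
Since $Sf$ extends $f$, every arrow is *linear*: it preserves each linear combination of elements of its domain that again lies in its domain.

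Types are interpreted by
$$\begin{aligned}
[\![\mathbb U]\!]&=\{*\}, & [\![A\times B]\!]&=[\![A]\!]\boxtimes[\![B]\!]=\{(a,b):a\in[\![A]\!],\ b\in[\![B]\!]\},\\
[\![\sharp A]\!]&=S[\![A]\!], & [\![A+B]\!]&=\mathsf{inl}[\![A]\!]\cup\mathsf{inr}[\![B]\!],\\
&& [\![A\to B]\!]&=\big[[\![A]\!],[\![B]\!]\big].
\end{aligned}$$
We omit the forgetful functor. The structure maps $\eta,\mu,m,n$ of the adjunction in [1] are identities or inclusions.

An *environment* $\rho$ for $\Gamma$ assigns an element of $[\![A]\!]$ to each $x:A$ in $\Gamma$. It determines a tuple in $[\![\Gamma]\!]$, the $\boxtimes$-product of these sets. A derivation *has a denotation* if the following clauses assign an arrow to it and to each subderivation. They are the clauses of [1, Definition 4.18], evaluated at $\rho$.

### The rules

Let $f,g,h$ be the denotations of the premises, in order. Each is applied to the part of $\rho$ that it needs. We omit the side conditions that the proof does not use, such as orthogonality and normalization.

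| Rule | Premises | Conclusion | Denotation at $\rho$ |
|---|---|---|---|
| Ax | | $x:A\vdash x:A$ | $\rho(x)$ |
| Void | | $\vdash *:\mathbb U$ | $*$ |
| Pair | $\Gamma\vdash V:A$, $\ \Delta\vdash W:B$ | $\Gamma,\Delta\vdash(V,W):A\times B$ | $(f\rho,g\rho)$ |
| InL | $\Gamma\vdash V:A$ | $\Gamma\vdash\mathsf{inl}\,V:A+B$ | $\mathsf{inl}(f\rho)$ |
| InR | $\Gamma\vdash V:B$ | $\Gamma\vdash\mathsf{inr}\,V:A+B$ | $\mathsf{inr}(f\rho)$ |
| Sup | $\vdash V_j:A$ for all $j$ | $\vdash\sum_j\alpha_jV_j:\sharp A$ | $\sum_j\alpha_jf_j(*)$ |
| Lam | $\Gamma,x:A\vdash M:B$ | $\Gamma\vdash\lambda x.M:A\to B$ | a code of $a\mapsto f(\rho,a)$ |
| App | $\Gamma\vdash t:A\to B$, $\ \Delta\vdash N:A$ | $\Gamma,\Delta\vdash t\,N:B$ | $f\rho\bullet g\rho$ |
| Sub | $\Gamma\vdash M:A$, $\ A\le B$ | $\Gamma\vdash M:B$ | $\kappa(f\rho)$ |
| Weak | $\Gamma\vdash M:B$ | $\Gamma,x:A\vdash M:B$ | $f\rho$ |
| Contr | $\Gamma,x:A,y:A\vdash M:B$ | $\Gamma,x:A\vdash M[y:=x]:B$ | $f(\rho,\rho(x))$ |

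In Weak and Contr, $A$ is *flat*: it has no $\sharp$ except to the right of an arrow. The rule $\equiv$ of [1] changes neither the distribution nor its denotation.

**Subtyping.** The arrow $\kappa:[\![A]\!]\to[\![B]\!]$ is defined from the derivation of $A\le B$.

- The axioms $A\le A$, $A\le\sharp A$ and $\sharp\sharp A\le\sharp A$ give inclusions.
- Transitivity gives composition, and the rules for $\times$ and $+$ act componentwise.
- If $A\le A'$ and $B\le B'$ give $\kappa_1$ and $\kappa_2$, then $(A'\to B)\le(A\to B')$ gives $\kappa$ with $\kappa(c)\bullet a=\kappa_2(c\bullet\kappa_1a)$.

**Eliminations.** The six remaining rules infer $\Gamma,\Delta\vdash E[M]:C$ from $\Gamma\vdash M:T$ and typings of the branches. The three *pure* rules are:

| Frame | $T$ | Branch premises |
|---|---|---|
| sequence | $\mathbb U$ | $\Delta\vdash N:C$ |
| let | $A\times B$ | $\Delta,x:A,y:B\vdash N:C$ |
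| match | $A+B$ | $\Delta,x:A\vdash N_1:C$ and $\Delta,y:B\vdash N_2:C$ |

The three *unitary* rules put $\sharp$ in front of $T$, of $C$ and of the types of $x,y$. In both versions we write $T$ and $C$ for the actual types of $M$ and $E[M]$.

The branches determine an arrow $G$. For $e\in[\![\Delta]\!]$, it is given in the three cases by
$$G(*,e)=g(e),\qquad G((a,b),e)=g(e,a,b),\qquad
\begin{cases}G(\mathsf{inl}\,a,e)=g(e,a),\\ G(\mathsf{inr}\,b,e)=h(e,b).\end{cases}\tag{1}$$

Let $e$ be the tuple given by $\rho$. The pure clauses of [1] apply $G$ to $(f\rho,e)$. The unitary clauses apply $SG$, their other factors being inclusions. The two let clauses also curry $g$ and immediately evaluate it; we cancel these steps and do not require them to be arrows separately. So all six clauses read
$$[\![\pi]\!]\rho=k(f\rho),\qquad\text{where }k(d)=SG(d,e).\tag{2}$$
The map $k:[\![T]\!]\to[\![C]\!]$ is linear, because pairing is bilinear.

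## 4. The proof

**Lemma 2.** The relation $\to^*$ is preserved by frames and by linear combinations.

*Proof.* A step has the form $t\to M$, or the form $\alpha t+N\to\alpha M+N$ with $t\to M$. Applying a frame or adding a distribution to either form gives another step. So does scaling the second form. To scale the first, use
$$\alpha t=\alpha t+0t\to\alpha M+0t\to\alpha M+0M=\alpha M.\qquad\blacksquare$$

### The relation

By induction on $A$ we define two relations. The relation $v\,R_A\,a$ links closed pure values to pure elements of $[\![A]\!]$. The relation $M\lhd_Ad$ links closed distributions to arbitrary elements of $[\![A]\!]$.

- $R_{\mathbb U}$ relates only $*$ to $*$.
- $R_{A\times B}$ and $R_{A+B}$ relate pairs, and injections with the same tag, componentwise.
- $R_{\sharp A}=R_A$.
- $v\,R_{A\to B}\,c$ means that $v\,w\lhd_Bc\bullet a$ whenever $w\,R_A\,a$.

An *expansion* of $(M,d)$ is a finite family $(\alpha_i,v_i,a_i)$ with
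$$M\to^*\sum_i\alpha_iv_i,\qquad d=\sum_i\alpha_ia_i,\qquad v_i\,R_A\,a_i.$$
By Lemma 2, a linear combination of expansions is an expansion of the corresponding linear combination.

Put $M\lhd_Ad$ if one of the following holds.

- **(P)** $M\to_p^*v$ for some $v$ with $v\,R_A\,d$.
- **(S)** $2d\in[\![A]\!]$, and $(M,d)$ has an expansion.

An expansion exists in both cases. The condition $2d\in[\![A]\!]$ has one purpose: it forces (P) at function types, since twice an abstraction is not an abstraction.

Prefixing a step from a pure term preserves both cases:
$$t\to M\ \text{ and }\ M\lhd_Ad\quad\Longrightarrow\quad t\lhd_Ad.\tag{3}$$

**Lemma 3 (frames).** Let $E$ be a closed frame and $k:[\![A]\!]\to[\![C]\!]$ a linear map. Suppose that $E[v]\lhd_Ck(a)$ whenever $v\,R_A\,a$. Then $M\lhd_Ad$ implies $E[M]\lhd_Ck(d)$.

*Proof.* In case (P), we have $E[M]\to_p^*E[v]\lhd_Ck(d)$, and (3) applies.

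In case (S), we have $2k(d)=k(2d)\in[\![C]\!]$. An expansion of $(M,d)$ gives
$$E[M]\to^*\sum_i\alpha_iE[v_i],\qquad k(d)=\sum_i\alpha_ik(a_i).$$
Each pair $(E[v_i],k(a_i))$ has an expansion. Their linear combination proves (S). ∎

**Lemma 4 (subtyping).** Let $\kappa$ interpret $A\le B$. Then $v\,R_A\,a$ implies $v\,R_B\,\kappa a$, and $M\lhd_Ad$ implies $M\lhd_B\kappa d$.

*Proof.* The second claim follows from the first by linearity of $\kappa$. We prove the first by induction on the subtyping derivation. The axioms are immediate from $R_{\sharp A}=R_A$. Transitivity, products and sums follow directly from the induction hypotheses.

For arrows, let $v\,R_{A'\to B}\,c$ and $w\,R_A\,a$. By induction $w\,R_{A'}\,\kappa_1a$, so $v\,w\lhd_Bc\bullet\kappa_1a$. By induction again, $v\,w\lhd_{B'}\kappa_2(c\bullet\kappa_1a)=\kappa(c)\bullet a$. ∎

**Lemma 5 (main lemma).** Let $\pi$ derive $\Gamma\vdash M:A$ and have a denotation. Let $\sigma$ be a substitution and $\rho$ an environment with $\sigma(x)\,R_B\,\rho(x)$ for every $x:B$ in $\Gamma$. Then $M\sigma\lhd_A[\![\pi]\!]\rho$.

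*Proof.* By induction on $\pi$.

*Ax, Void.* Case (P) holds with no reduction steps.

*Weak, Contr.* Apply the induction hypothesis with $x$ removed, or with $y$ given the same values as $x$, respectively.

*Sub.* Apply Lemma 4.

*Pair, InL, InR, Sup.* The terms in the premises are value distributions, so the reductions in their expansions have length zero. Pairing, injecting or linearly combining these expansions gives an expansion for the conclusion.

For Sup this proves (S), since $[\![\sharp A]\!]$ is closed under doubling. For the other three rules, if all premises satisfy (P), so does the conclusion. Otherwise it satisfies (S), because $2(d,d')=(2d,d')=(d,2d')$ and injections commute with doubling.

*Lam.* Let the term be $\lambda x.N$, and put $c=[\![\pi]\!]\rho$. If $w\,R\,a$, the induction hypothesis gives
$$((\lambda x.N)\sigma)\,w\ \to\ N(\sigma,x:=w)\ \lhd\ f(\rho,a)=c\bullet a.$$
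By (3), $(\lambda x.N)\sigma\,R\,c$. Thus (P) holds.

*App.* Let the term be $t\,N$, and put $c=f\rho$. By induction $t\sigma\lhd c$. This is at a function type, so (P) holds: $t\sigma\to_p^*v$ with $v\,R\,c$. Whenever $w\,R\,a$, we get
$$(t\sigma)\,w\ \to_p^*\ v\,w\ \lhd\ c\bullet a,$$
and hence $(t\sigma)\,w\lhd c\bullet a$ by (3). Now apply Lemma 3 to $N\sigma\lhd g\rho$, with the frame $(t\sigma)\,\square$ and the linear map $a\mapsto c\bullet a$.

*The six eliminations.* By (2), Lemma 3 and the induction hypothesis for the first premise, it suffices to show that $(E\sigma)[v]\lhd_Ck(a)$ whenever $v\,R_T\,a$.

Since $R$ ignores $\sharp$, the values $v$ and $a$ are both $*$, both pairs, or both injections with the same tag, according to the frame. Their components are related. So $(E\sigma)[v]$ is a β-redex. It reduces to the selected branch under $\sigma$ extended by the components of $v$. By (1), $k(a)$ is the denotation of that branch at $\rho$ extended by the components of $a$. The induction hypothesis for the branch and (3) finish the case. ∎

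**Proof of Theorem 1.** Lemma 5 gives an expansion of $(M,[\![\pi]\!](*))$. Since $A$ contains no arrow, $v\,R_A\,a$ implies $v=a$, by induction on $A$. Therefore
$$M\to^*\sum_i\alpha_iv_i=\sum_i\alpha_ia_i=[\![\pi]\!](*).$$
Two terms with the same denotation thus reduce to the same value distribution. ∎

## 5. Complements

The proof of completeness is finished. This section proves its converse and justifies the caveat in the introduction.

### The converse

The next fact is known for the calculus of [2]. We include a direct proof.

**Lemma 6.** A distribution reduces to at most one value distribution.

*Proof.* Write $(\sum\alpha_it_i)\,v$ for $\sum\alpha_i(t_i\,v)$. Define a linear operator $\Phi$ as follows. It contracts a β-redex. For a non-value $t$, it satisfies $\Phi(E[t])=E[\Phi t]$ and $\Phi(t\,v)=(\Phi t)\,v$. It fixes all other pure terms. These cases are disjoint.

By induction on the reduction rules, every step has the form $\alpha t+N\to\alpha\,\Phi t+N$, where $t$ is not a value and $N$ may be absent. Suppose $\Phi^j(\alpha\,\Phi t+N)=V$. No summand disappears, so $\Phi^jN$ is a value distribution and is fixed by $\Phi$. Hence $\Phi^{j+1}(\alpha t+N)=V$.

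By induction on the length of the reduction, $M\to^*V$ implies $\Phi^jM=V$ for all large $j$. This determines $V$. ∎

By Theorem 1 and Lemma 6, closed terms of arrow-free type with denotations have equal denotations *if and only if* $M\sim N$. Soundness and independence of the derivation follow for these judgments. We do not reprove those two properties for other judgments.

Lemmas 2 and 6 also confirm that $Sf$ is well defined: a code of $f$ applied to $\sum\alpha_ia_i$ has the unique value $\sum\alpha_if(a_i)$.

### Which derivations have a denotation

From now on, $[X,Y]$ contains all codes, typed or not.

**Proposition 7.** A derivation has a denotation exactly when, at every Lam rule with conclusion $\Gamma\vdash\lambda x.M:A\to B$, the set $[\![\Gamma]\!]$ contains only pure values.

The condition holds whenever $\Gamma$ is flat. It corresponds to the side condition of the rule PureLam in [2], which [1] omits.

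*Proof.* By induction on types, a non-pure $d\in[\![A]\!]$ satisfies $2d\in[\![A]\!]$. The same holds for contexts. If $[\![\Gamma]\!]$ contained a non-pure $d$, an arrow into $[\![A\to B]\!]$ would send $d$ and $2d$ to abstractions $c$ and $2c$. This is impossible.

Conversely, we give codes for the operations used in Section 3. Write $\hat f$ for a code of $f$, and $\lambda(x,y).M$ for $\lambda z.\mathsf{let}\,(x,y)=z\ \mathsf{in}\ M$. Each entry is checked by β-reduction and Lemma 2.

| Arrow | Code |
|---|---|
| inclusion, injections | $\lambda x.x$, $\ \lambda x.\mathsf{inl}\,x$, $\ \lambda x.\mathsf{inr}\,x$ |
| $Sf$ | $\hat f$ |
| $g\circ f$ | $\lambda x.\hat g(\hat fx)$ |
| $\sum_j\alpha_jf_j$ | $\lambda x.\sum_j\alpha_j\hat f_jx$ |
| $f\boxtimes\mathrm{id}$ | $\lambda(x,y).(\lambda u.(u,y))(\hat fx)$ |
| case distinction | $\lambda(u,e).\mathsf{match}\ u\ \{\mathsf{inl}\,a\mapsto\hat g(e,a),\ \mathsf{inr}\,b\mapsto\hat h(e,b)\}$ |
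| evaluation | $\lambda(c,a).c\,a$ |
| arrow coercion | $\lambda c.\lambda x.\hat\kappa_2(c(\hat\kappa_1x))$ |
| currying, for pure $[\![\Gamma]\!]$ | $\lambda y.\lambda x.\hat f(y,x)$ |

Pattern matching also defines rearrangements of tuples, and deletion or duplication of a pure component. This covers Weak and Contr, since flat types denote sets of pure values. ∎

### The other derivations cannot all be interpreted in the same sets

**Proposition 8.** Assign an element of $[\![A]\!]$ to every derivation of a closed judgment $\vdash M:A$, in any way that interprets $\mathbb B\le\sharp\mathbb B$ by inclusion. Then completeness fails at $\sharp\mathbb B$.

*Proof.* Put $|0\rangle=\mathsf{inl}\,*$, $|1\rangle=\mathsf{inr}\,*$ and $|\pm\rangle=\frac1{\sqrt2}|0\rangle\pm\frac1{\sqrt2}|1\rangle$. The types $\mathbb U$ and $\mathbb U\to\sharp\mathbb B$ are flat. So Weak and Lam give
$$\vdash K=\lambda x.\lambda y.x:\sharp\mathbb B\to(\mathbb U\to\sharp\mathbb B),\qquad
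\vdash D=\lambda u.|0\rangle:(\mathbb U\to\sharp\mathbb B)\to\mathbb B.$$
The following three terms therefore have type $\mathbb B$:
$$D(K|0\rangle)\to^*|0\rangle,\qquad D(K|+\rangle)\to^*\sqrt2\cdot|0\rangle,\qquad D(K|-\rangle)\to^*0\cdot|0\rangle.$$
By Lemma 6, no two are related by $\sim$. But $[\![\mathbb B]\!]$ has two elements, so two of them have the same denotation. They still do after subtyping to $\sharp\mathbb B$. ∎

### A repair covering every derivation

Keep the whole type system of [1], including the unrestricted Lam rule, and make two changes.

First, let $\square\,v$ be a frame, as in [2], so that a function may reduce to a superposition. Lemmas 2 and 6 hold with the same proofs.

Second, use Moggi's call-by-value interpretation [6] for the monad $S$. Define sets of pure values by
$$P_{\mathbb U}=\{*\},\quad P_{\sharp A}=P_A,\quad P_{A\times B}=P_A\boxtimes P_B,\quad P_{A+B}=\mathsf{inl}\,P_A\cup\mathsf{inr}\,P_B,\quad P_{A\to B}=[P_A,SP_B].$$
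Put $[\![A]\!]'=SP_A$, and let environments take values in the sets $P_A$. Use the clauses of Section 3, defining $\kappa$, $k$ and $\bullet$ on pure elements and extending them linearly in each argument.

Every derivation now denotes an arrow $[\![\pi]\!]':P_\Gamma\to SP_A$. Indeed, the codes above apply, and currying is always available because $P_\Gamma$ is pure.

**Theorem 9.** With these changes, $M\to^*[\![\pi]\!]'(*)$ for *every* derivation $\pi$ of $\vdash M:A$ with $A$ arrow-free. In particular, $[\![\cdot]\!]'$ is complete on qubits. Moreover, $[\![\pi]\!]'(*)=[\![\pi]\!](*)$ whenever the latter exists.

*Proof.* Repeat Section 4 with $[\![\cdot]\!]'$. That proof uses only pure environments, and uses the defining equations of $\kappa$, $k$ and codes only at pure arguments.

The one step that changes is in App, where $t\sigma\lhd c$ no longer forces (P). Given $w\,R\,a$, apply Lemma 3 with the new frame $\square\,w$ and the linear map $c'\mapsto c'\bullet a$. Its hypothesis is the definition of $R$ at a function type. We obtain $(t\sigma)\,w\lhd c\bullet a$, and the case ends as before.

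The last claim follows from Theorem 1 and Lemma 6. ∎
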